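\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\lam{\lambda}
\def\ot{\otimes}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[A short proof of Moln\'ar's theorem]{A short proof of Moln\'ar's
theorem on isomorphisms of standard operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47B49}
\begin{abstract}
We give a short, self-contained proof of Moln\'ar's description of the
bijections between standard operator algebras which preserve the product
$ABA$. Beyond linear algebra, it uses only the Hahn--Banach theorem and
the closed graph theorem.
\end{abstract}
\maketitle

\section{Introduction}

The addition of a ring can often be recovered from its multiplication.
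Martindale \cite{Martindale} proved this for prime rings with a
nontrivial idempotent, and \v Semrl \cite{Semrl} went on to determine the
multiplicative bijections between standard operator algebras. Moln\'ar
\cite{Molnar} found that for these algebras it is enough to know the
product $ABA$. He showed that, on spaces of dimension at least 3, a
bijection $\phi$ with
\[
\phi(ABA)=\phi(A)\phi(B)\phi(A)
\]
is, up to sign, a spatially implemented ring isomorphism or
antiisomorphism.

His proof has three stages. The first and longest establishes
additivity. It involves an induction on the rank of tripotents, an
analysis of configurations of tripotents in small matrix algebras, and
Ovchinnikov's theorem \cite{Ov} on the automorphisms of the poset of
idempotents. The second stage is an application of Bre\v sar's theorem
\cite{Bresar} on Jordan triple homomorphisms onto prime rings. The third
is an application of \v Semrl's theorem and of its analogue for
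antiisomorphisms.

The closest later work is that of Lu \cite{Lu}. He replaced the first
stage by a purely algebraic argument, which also covers dimension 2, and
then applied Bre\v sar's theorem (see also the account in
\cite[Section 3]{Timmermann}). Li and Jing \cite{LiJing} obtained
additivity on every 2-torsion free prime ring with a nontrivial
idempotent. These arguments follow Martindale's method, in which
additivity is built up piece by piece on a Peirce decomposition. For
matrices, Le\v snjak and Sze \cite{LS} obtained the description over
arbitrary fields and without surjectivity, and Gogi\'c and
Toma\v sevi\'c \cite{GT} have extended their work to structural matrix
rings. These two results are finite dimensional.

In this note we prove the whole of Moln\'ar's theorem without a Peirce
decomposition and without any of the results above. The main observation
is that the defect
\[
\phi^{-1}(\phi(A)+\phi(B))-A-B
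\]
is a scalar multiple of $A$ and also a scalar multiple of $B$. This
yields additivity in a few lines. The elementary fact behind this
observation shows, in addition, that $\phi$ is semilinear. The
implementing operator can then be read off directly, so the second and
third stages are not needed either.

Several ingredients are borrowed. Pulling back $\phi(A)+\phi(B)$ is
Martindale's device, and testing $\phi$ on products $RAR$ with $R$ of rank
one is done in \cite{Molnar}. The equivalence \eqref{E:line} below is a
form of a well-known fact on locally linearly dependent operators (cf.\
\cite{BS}). The relation $RAR=0$ which appears in it was studied in
\cite{DKLLP}, and kindred tests for linear dependence are used for
truncation preservers in \cite{ELLP}. The treatment of rank-one operators
follows the usual pattern for preserver problems (cf.\ \cite{MS, OS}),
and the continuity argument is of the classical type found in \cite{KM}.
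What we offer as new is the argument for additivity and the resulting
direct route to the theorem.

\section{The Result}

Let $X$ be a complex Banach space with dual $X^*$, let $B(X)$ be the
algebra of its bounded linear operators, and write $A^*$ for the Banach
space adjoint of $A\in B(X)$. By a standard operator algebra on $X$ we
mean a subalgebra of $B(X)$, not necessarily closed or unital, that
contains every finite rank operator. Given a ring automorphism $h$ of
$\C$, an additive map $T$ between complex vector spaces is
$h$-semilinear if $T(\lam x)=h(\lam)Tx$ for all $\lam$ and $x$.

The elements of $B(X)$ of rank at most one are the operators
$x\ot f: z\mapsto f(z)x$, where $x\in X$ and $f\in X^*$. For $R=x\ot f$
we put $\tr R=f(x)$. Then $|\tr R|\leq \|R\|$ and
\begin{equation}\label{E:RAR}
RAR=\tr(RA)R, \qquad \tr(RA)=f(Ax) \qquad (A\in B(X)).
\end{equation}

\begin{theorem}
Let $\A$ and $\B$ be standard operator algebras on complex Banach spaces
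$X$ and $Y$, where $\dim X\geq 2$, and let $\phi:\A\to\B$ be a bijection
such that
\begin{equation}\label{E:triple}
\phi(ABA)=\phi(A)\phi(B)\phi(A) \qquad (A,B\in\A).
\end{equation}
Then there is a sign $c\in\{-1,1\}$ for which the following holds.
\begin{itemize}
\item[(i)] If $\dim X=\infty$, then either
\[
\phi(A)=cTAT^{-1} \quad (A\in\A) \qquad\text{or}\qquad
\phi(A)=cTA^*T^{-1} \quad (A\in\A).
\]
Here $T$ is a bounded invertible linear or conjugate-linear operator,
from $X$ onto $Y$ in the first case and from $X^*$ onto $Y$ in the
second.
\item[(ii)] If $\dim X=n<\infty$, then $\dim Y=n$. Identifying both
algebras with the matrix algebra $M_n(\C)$, we have either
\[
\phi(A)=cTh(A)T^{-1} \quad (A\in\A) \qquad\text{or}\qquad
\phi(A)=cTh(A)^tT^{-1} \quad (A\in\A).
\]
Here $T$ is an invertible matrix, $h$ is a ring automorphism of $\C$
applied entrywise, and ${}^t$ is the transpose.
\end{itemize}
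\end{theorem}

\begin{remark}
For $\dim X\geq 3$ this is the theorem of \cite{Molnar}, with its six
cases collected into two groups. That dimension 2 may be included is
known from \cite{Lu}, and it costs nothing in our proof.
\end{remark}

\begin{proof}[Proof of the theorem]
For $A\in\A$ let $Z(A)=\{R\in\A : RAR=0\}$, and use the same notation in
$\B$. In either algebra,
\begin{equation}\label{E:line}
Z(A)\subset Z(D) \iff D\in\C A.
\end{equation}
Indeed, let $Z(A)\subset Z(D)$. By \eqref{E:RAR}, $f(Ax)=0$ implies
$f(Dx)=0$, so the Hahn--Banach theorem gives $Dx\in\C Ax$ for every $x$.
Hence $Ax\mapsto Dx$ is a well-defined linear map on the range of $A$
which has every nonzero vector as an eigenvector. Such a map is a scalar,
and so $D\in\C A$. The converse is obvious.

\smallskip
We first show that \emph{$\phi$ is additive}. Taking $A=\phi^{-1}(0)$ and
$B=0$ in \eqref{E:triple} gives $\phi(0)=0$. Now let $A,B\in\A$ be
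arbitrary and put
\[
S=\phi^{-1}(\phi(A)+\phi(B)), \qquad D=S-A-B.
\]
If $R\in Z(A)$, then
\[
\phi(RSR)=\phi(R)(\phi(A)+\phi(B))\phi(R)=\phi(RAR)+\phi(RBR)=\phi(RBR).
\]
Thus $RSR=RBR$, and so $R\in Z(D)$. By \eqref{E:line} we have $D\in\C A$,
and by symmetry $D\in\C B$. Therefore $\phi(A+B)=\phi(A)+\phi(B)$
whenever $\C A\cap\C B=\{0\}$. In the remaining case $\C A=\C B$. Since
$\dim\A>1$, we can pick $C\in\A\setminus\C A$, and the case already
settled gives
\begin{align*}
\phi(A+B)+\phi(C)&=\phi(A+B+C)\\
&=\phi(A)+\phi(B+C)=\phi(A)+\phi(B)+\phi(C).
\end{align*}
This proves additivity.

\smallskip
Next, \emph{$\phi$ is semilinear}. By \eqref{E:triple} and bijectivity,
$\phi(Z(A))=Z(\phi(A))$, so \eqref{E:line} yields
$\phi(\C A)=\C\phi(A)$. Hence for $A\neq0$ there is a bijection $h_A$ of
$\C$ with $\phi(\lam A)=h_A(\lam)\phi(A)$. If $A,B$ are linearly
independent, then so are $\phi(A),\phi(B)$, and expanding
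$\phi(\lam(A+B))$ gives $h_A=h_{A+B}=h_B$. If $A,B$ are nonzero and
dependent, then $h_A=h_C=h_B$ for any $C\notin\C A$. So a single
bijection $h$ satisfies $\phi(\lam A)=h(\lam)\phi(A)$ for all $\lam$ and
$A$. Expanding $\phi(\lam A+\mu A)$ and $\phi(\lam\mu A)$ shows that $h$
is a ring automorphism of $\C$. In particular, $\phi$ and $\phi^{-1}$
carry subspaces onto subspaces of the same dimension, and
$\dim Y\geq2$.

\smallskip
It follows that \emph{$\phi$ preserves rank one in both directions}.
Indeed, $\phi(A\A A)=\phi(A)\B\phi(A)$, and $A$ has rank one exactly when
$\dim A\A A=1$. To see the latter, note that $A\A A$ contains all the
operators $Ax\ot A^*f$, so that $\dim A\A A\geq\rank A$, while
$A\A A\subset\C A$ if $\rank A\leq1$. Applying $\phi$ to the first
identity in \eqref{E:RAR} we now get
\begin{equation}\label{E:trace}
\tr(\phi(R)\phi(A))=h(\tr(RA)) \qquad (R,A\in\A,\ \rank R\leq1).
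\end{equation}

\smallskip
We turn to \emph{the construction of $T$}. Fix $P=e\ot g$ with $g(e)=1$
and write $Q=\phi(P)=u\ot v$. By \eqref{E:trace} we have
$v(u)^2=\tr(Q^2)=1$. Put $c=v(u)$. Replacing $\phi$ by $c\phi$, which
satisfies the same hypotheses, we may assume that $c=v(u)=1$.

The operator $e\ot g+x\ot f$ has rank at most one if and only if
$x\in\C e$ or $f\in\C g$. Thus
\[
\{R\in\A : \rank R\leq1,\ \rank(P+R)\leq1\}=(X\ot g)\cup(e\ot X^*),
\]
and $\phi$ maps this set onto the corresponding set
$(Y\ot v)\cup(u\ot Y^*)$ for $Q$. A subspace contained in the union of
two subspaces lies in one of them. As $\dim X,\dim Y\geq2$, the two
members of each union are therefore its maximal subspaces, and $\phi$
matches them in one order or the other. Consequently there are
$h$-semilinear bijections $T$ onto $Y$ and $U$ onto $Y^*$ such that one
of the following holds for all $x\in X$ and $f\in X^*$:
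\begin{align*}
\phi(x\ot g)&=Tx\ot v, & \phi(e\ot f)&=u\ot Uf; \tag{a}\\
\phi(e\ot f)&=Tf\ot v, & \phi(x\ot g)&=u\ot Ux. \tag{b}
\end{align*}

Given $x$ and $f$, put $K=x\ot g$ and $L=e\ot f$. Since $KPL=KL=x\ot f$
and $LPK=g(x)f(e)P$, we have
\begin{equation}\label{E:KL}
x\ot f=KPL+LPK-\tr(PK)\tr(PL)P, \qquad f(x)=\tr(KL).
\end{equation}
Both right-hand sides are symmetric in $K$ and $L$. The operators
$\phi(K),\phi(L)$ are $y\ot v$ and $u\ot k$ in some order, where
$(y,k)=(Tx,Uf)$ in case (a) and $(y,k)=(Tf,Ux)$ in case (b). Hence the
same formulas, with $Q,\phi(K),\phi(L)$ in place of $P,K,L$, express
$y\ot k$ and $k(y)$. Moreover, expanding $\phi((K+L)P(K+L))$ gives
\[
\phi(KPL+LPK)=\phi(K)Q\phi(L)+\phi(L)Q\phi(K).
\]
Applying $\phi$ to the first formula in \eqref{E:KL} and $h$ to the
second, and using \eqref{E:trace}, we thus obtain
\begin{equation}\label{E:pair}
\phi(x\ot f)=y\ot k, \qquad h(f(x))=k(y).
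\end{equation}
Now take $R=x\ot f$ in \eqref{E:trace}. By \eqref{E:pair}, for every
$A\in\A$ we get
\begin{align*}
(Uf)(\phi(A)Tx)&=h(f(Ax))=(Uf)(TAx) &&\text{in case (a),}\\
(Ux)(\phi(A)Tf)&=h((A^*f)(x))=(Ux)(TA^*f) &&\text{in case (b).}
\end{align*}
Since $U$ is onto $Y^*$, this means that $\phi(A)=TAT^{-1}$ in case (a)
and $\phi(A)=TA^*T^{-1}$ in case (b).

If $\dim X=n<\infty$, then the semilinear bijection $T$ shows that
$\dim Y=n$. Choose bases of $X$ and $Y$, and use the dual basis in $X^*$.
Then $A^*=A^t$, and $Tz=T_0h(z)$ for an invertible matrix $T_0$. As
$TMT^{-1}=T_0h(M)T_0^{-1}$ for every matrix $M$, we have proved (ii).

\smallskip
It remains to prove \emph{continuity when $\dim X=\infty$}. There are
unit vectors $x_n\in X$ and functionals $f_n\in X^*$ with
$f_m(x_n)=\delta_{mn}$ for $m,n\geq1$: inductively, take a unit vector
$x_n\in\bigcap_{j<n}\ker f_j$, which necessarily lies outside the span of
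$x_1,\dots,x_{n-1}$, and obtain $f_n$ from the Hahn--Banach theorem.
Suppose that $h$ is unbounded on every disc about $0$. Choose $\lam_n$
with $|\lam_n|\leq2^{-n}$ and $|h(\lam_n)|>n\|\phi(e\ot f_n)\|$, and let
$x=\sum_n\lam_nx_n$. Then $f_n(x)=\lam_n$, and \eqref{E:trace} gives
\[
|h(\lam_n)|=|\tr(\phi(e\ot f_n)\phi(x\ot g))|
\leq\|\phi(e\ot f_n)\|\,\|\phi(x\ot g)\|,
\]
which is impossible for $n\geq\|\phi(x\ot g)\|$. So $h$ is bounded near
$0$ and, being additive, it is continuous. It fixes the rationals and
$h(i)=\pm i$, hence it is the identity or the conjugation. Thus $T$ is
linear or conjugate-linear. By the second formula in \eqref{E:pair} and
the surjectivity of $U$, the function $k\circ T$ is continuous for every
$k\in Y^*$, so the graph of $T$ is closed. The closed graph theorem,
applied over the reals, shows that $T$ and $T^{-1}$ are bounded. This
proves (i).
\end{proof}

\begin{remark}
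The proof of additivity uses \eqref{E:line} only in $\A$, so it is valid
when $\B$ is an arbitrary ring. If $\B$ is an algebra over the rationals
and $r\neq0$ is rational, it also applies to the equation
$\phi(rABA)=r\phi(A)\phi(B)\phi(A)$ of \cite{Lu}: one computes
$\phi(rRSR)$ instead of $\phi(RSR)$. The assumption on the dimension
enters this part of the proof only through the choice of $C$. It cannot
be dropped, as the example $z\mapsto z|z|$ on $\C$ in \cite{Molnar}
shows.
\end{remark}

We close by noting the limits of the method. It relies on the supply of
rank-one operators and on the surjectivity of $\phi$. It therefore does
not replace the arguments of \cite{LiJing} for general prime rings, or
those of \cite{GT, LS} for maps which are only injective.

\end{document}
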